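\documentclass[reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}_{2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\tjF}{\mathit{tjF}}
\newcommand{\MS}{\mathit{MString}}
\newcommand{\BS}{\mathit{BString}}
\newcommand{\MSU}{\mathit{MSU}}
\newcommand{\psb}[1]{[\![#1]\!]}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Splitting the Jacobi orientation at the prime two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that at the prime $2$ the sigma orientation $\MS\to\tmf$ acquires a section after smashing with $\MSU$. No chromatic localization is involved. It follows that the spectrum $\tjF$ of connective topological Jacobi forms is a wedge summand of the bordism spectrum of manifolds whose string anomaly is cancelled by an $SU$-bundle, and that such manifolds represent every $2$-local $\tjF$-homology class of every space. This is an analogue, for the two-variable elliptic genus, of the theorem of Anderson, Brown and Peterson that $ko$ splits off spin bordism.
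\end{abstract}

\maketitle

\section{Introduction}

Anderson, Brown and Peterson showed that, at the prime $2$, connective real $K$-theory is a wedge summand of spin bordism \cite{ABP}. Thus every $ko$-homology class of every space is carried by a spin manifold. It is a long-standing conjecture that the sigma orientation
\[
\sigma:\MS\to\tmf
\]
of \cite{AHS,AHR} splits in the same way. Bahri and Mahowald found the splitting in cohomology \cite{BaM}; see also \cite{Pen}. Devalapurkar proved that $\sigma$ is surjective on homotopy groups \cite{Dev1}, and derived a splitting from several further conjectures \cite{Dev2}. Laures, Schuster and Tokic have partial results after $K(2)$-localization \cite{LS,Tok}.

The same question can be asked of the two-variable elliptic genus. Ando, French and Ganter obtained this genus from $\sigma$, both by their sharp construction and by cancelling an anomaly \cite{AFG}. Their Jacobi orientation has since been refined to a map
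\[
\mathrm{jac}:\MSU\to\tjF=\tmf\wedge P_{\infty}
\]
to connective topological Jacobi forms \cite{BMe,LY,BY}. Here $P_\infty$ is the cofiber of the reduced circle transfer, with cells in dimensions $0,4,6,8,\dotsc$. Bauer and Yamashita proved that $\mathrm{jac}$ is surjective on homotopy groups \cite{BY}.

The map $\mathrm{jac}$ has no section (Remark \ref{r-sharp}), but $\MSU$ is not the natural domain of the genus. To cancel the anomaly one needs only a manifold $W$, a stable $SU$-bundle $V$ over $W$, and a string structure on $TW-V$. An $SU$-manifold is the case $V=TW$. The bordism spectrum of such pairs is $\MS\wedge\MSU$, and its Jacobi orientation is the composite
\[
\mathcal{J}:\MS\wedge\MSU\xrightarrow{\sigma\wedge1}\tmf\wedge\MSU\longrightarrow\tjF,
\]
where the second map is the $\tmf$-linear extension of $\mathrm{jac}$. We prove the following results.

\begin{Theorem}\label{t-main}
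After $2$-completion, the map
\[
\sigma\wedge1:\MS\wedge\MSU\to\tmf\wedge\MSU
\]
has an $\MSU$-linear section, and $\MS\wedge\MSU$ is a retract of a $\tmf$-module.
\end{Theorem}

\begin{Theorem}\label{t-jac}
After $2$-completion, $\mathcal{J}$ has a section. For every spectrum $X$, the map
\[
(\MS\wedge\MSU)_{*}(X)\to\tjF_{*}(X)
\]
is surjective after localization at $2$.
\end{Theorem}

Theorem \ref{t-main} also splits $\sigma\wedge R$ for every $\MSU$-module $R$. For $R=MU$ the source is the string$^{h}$ bordism spectrum studied in \cite{DY}. We do \emph{not} prove that $\sigma$ itself splits. Smashing with $\MSU$ kills $\nu$, and our argument uses this. It does not kill $\eta$, and the summand $\tjF$ is not complex orientable.

The proof has two parts. The first, in \S\S\ref{s-hom}--\ref{s-D}, follows the plan of \cite{ABP}: we map $\MS$ to a sum of known spectra by characteristic classes, and compare Margolis homology. The Pontrjagin classes in $\tmf_1(3)$-cohomology (compare \cite{Lau}) do not suffice, because some of them vanish modulo $2$ on $\BS$. Starting from each of these, we repeatedly square and subtract a lift of the square of the leading term. This gives classes of Adams filtration $1,3,7,15,\dotsc$, and these supply exactly the missing Margolis homology. The construction is modelled on Thomas's formula for the Pontrjagin square \cite{Tho}. The outcome is a section after smashing with the finite complex $DA(1)$, which realizes a prescribed map in homology.

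The second part, in \S\S\ref{s-ko}--\ref{s-wp}, is a descent along $\eta$, in the spirit of Conner and Floyd's study of $SU$-bordism \cite{CF}. The ring of Jacobi forms contains the derivative $\wp'$ of the Weierstrass function. It is annihilated by $\eta$, and its zeros, the points of order two, are a phenomenon of height one. We construct a self-map $v$ with these properties on an $\MS$-module. The obstruction to descent has the form $\eta\xi$. A calculation in real $K$-theory shows that $\xi$ is divisible by $v$, and so the obstruction vanishes. Theorem \ref{t-jac} is deduced in \S\ref{s-jac}.

\section{Notation}

\subsection{Spectra and comodules}

Spectra are completed at $2$, and $H_{*}$ is mod $2$ homology. Between bounded below spectra of finite type, a map of infinite Adams filtration is null. We write $\A$ for the Steenrod algebra, $\zeta_k\in\A_*$ for the conjugate Milnor generators, and $E=E(Q_0,Q_1,Q_2)$. Groups $\Ext$ are formed in comodules and graded by filtration and stem. We write $\alpha(n)$ for the number of ones in the binary expansion of $n$, and put
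\[
M=\MS,\qquad B=\tmf_1(3),\qquad D=DA(1),\qquad
\Gamma=H_*\tmf .
\]
By \cite{LN,Mat}, $B$ is a commutative $\tmf$-algebra with $\pi_*B=\Z_2[v_1,v_2]$, a unital map $D\to B$ induces an equivalence $\tmf\wedge D\simeq B$, and
\[
\Gamma=\F[\zeta_1^8,\zeta_2^4,\zeta_3^2,\zeta_4,\dotsc]=\A_*\square_{A(2)_*}\F,\qquad
H_*B=\A_*\square_{E_*}\F,\qquad H^*D=A(2)/\!/E .
\]
The cells of $D$ have even dimension at most $12$. Giving $\zeta_k$ the weight $2^{k-1}$ splits $\Gamma$ and $H_*B$ into finite-dimensional $E$-modules.

We write $H(L;Q_i)$ for Margolis homology and $P_i(L)$ for its Poincar\'e series. From $Q_i\zeta_k=\zeta_{k-i-1}^{2^{i+1}}$ one finds that $H(\Gamma;Q_i)$, for $i=0,1,2$, is
\begin{equation}\label{e-gamma}
\F[\zeta_1^8,\zeta_2^4],\qquad
\F[\zeta_1^8]\otimes\bigotimes_{k\ge3}\Lambda(\zeta_k^2),\qquad
\Lambda(\zeta_2^4)\otimes\bigotimes_{k\ge3}\Lambda(\zeta_k^2,\zeta_k^4),
\end{equation}
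additively. For a bounded below $\A_*$-comodule $L$, Adams's theorem \cite{Ada} gives
\begin{equation}\label{e-adams}
h_0^{-1}\Ext_{\A_*}(\F,L)\cong H(L;Q_0)[h_0^{\pm1}].
\end{equation}

\subsection{Adams covers}

Let $\bar H$ be the fiber of $S^0\to H\F$, and let $B(m)=B\wedge\bar H^{\wedge m}$. A class in $B$-cohomology has Adams filtration at least $m$ when it lifts to $B(m)$. The $E$-module $H_*\bar H$ is stably invertible, with $Q_i$-homology in degree $2^{i+1}-2$. Let
\[
O=H_*(B;\Z_2)/\text{torsion}.
\]
Then $H_*(B(m);\Z_2)/\text{torsion}=2^mO$. We shall use repeatedly that if $H(H_*X;Q_0)$ is even, then it is the mod $2$ reduction of $H_*(X;\Z_2)/\text{torsion}$.

\subsection{Lightning flashes}

Fix $i\in\{1,2\}$. A bounded below $E(Q_0,Q_i)$-module of finite type is a sum of free modules and lightning flashes \cite{AM}, \cite[Ch.~18]{Mar}. In homology, a flash is generated by a finite or infinite sequence $g_0,g_1,\dotsc$ with $Q_ig_{r+1}=Q_0g_r$, and it has one Margolis class at each end.

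If the Margolis homology is even, a flash has at most one $Q_0$-class and at most one $Q_i$-class. Call their degrees $a$ and $b$, writing $\infty$ for a missing class. The finite flashes are then stably invertible. If $a<b$, then the $Q_0$-class is a $Q_i$-boundary, and the $Q_i$-class, when present, is a $Q_0$-boundary. The same classification holds for $E(Q_1,Q_2)$.

\begin{Lemma}\label{l-count}
Let $f:U\to U'$ be a map of such modules with even Margolis homology. Suppose that all flashes in $U'$ are finite, that $f$ is an isomorphism on $Q_0$-homology, and that $P_i(U)=P_i(U')$. Then $f$ is an isomorphism on $Q_i$-homology, and all flashes in $U$ are finite.
\end{Lemma}

\begin{proof}
Consider a map from a flash of type $(a,b)$ to a finite flash of type $(a',b')$. Tensoring with the inverse of the target, we may take the target to be $\F$. The remark on boundaries then shows the following. If the map is non-zero on $Q_0$-homology, then $a=a'$ and $b\le b'$. If it is non-zero on $Q_i$-homology, then $b=b'$ and $a\ge a'$. If $(a,b)=(a',b')$, it is non-zero on both or on neither.

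The matrix of $f$ on $Q_0$-homology is invertible. So there is a bijection from the flashes of $U$ with $a<\infty$ to the flashes of $U'$, with $a=a'$ and $b\le b'$. For each $n$, the modules $U$ and $U'$ have the same finite number of flashes with $b\le n$. Hence $U$ has no flash with $a=\infty$, and the bijection preserves $b$.

The matrices of $f$ on $Q_0$-homology and on $Q_i$-homology are therefore block triangular, with the same square diagonal blocks, indexed by the pairs $(a,b)$. The first is invertible, and so is the second.
\end{proof}

\section{The homology of string bordism}\label{s-hom}

By \cite{Sto}, $H^*\BS$ is the quotient of $H^*BO$ by classes congruent modulo decomposables to the $w_n$ with $\alpha(n-1)\le2$, and
\[
H^*\BS=\F[w_n:\alpha(n-1)\ge3].
\]
Since $w_1,\dotsc,w_7$ vanish, the Thom isomorphism $H_*M\cong H_*\BS$ is a map of $A(2)_*$-comodule algebras. We use it without comment.

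\subsection{The algebraic section}

The following is essentially due to Bahri and Mahowald and to Pengelley \cite{BaM,Pen}.

\begin{Lemma}\label{l-iota}
There is a map of comodule algebras $\iota:\Gamma\to H_*M$, with $\sigma_*\iota=1$, which takes $\zeta_1^8$ and $\zeta_2^4$ to the non-zero primitives of the Hopf algebra $H_*\BS$ in degrees $8$ and $12$. If $N=H_*M\otimes_\Gamma\F$, then $H_*M\cong\A_*\square_{A(2)_*}N$, and $N$ is a summand of $H_*M$ as an $A(2)_*$-comodule. Below degree $16$ we have $N=\F$.
\end{Lemma}

\begin{proof}
The double loop map $\Omega^2S^3\to BO$ has Thom spectrum $H\F$ \cite{Mah79}. The primitive generators $x_k$ of $H_*\Omega^2S^3$ correspond to the $\zeta_k$, since both are obtained from the class of degree $1$ by the top Dyer--Lashof operation \cite[Ch.~III]{BMMS}. A non-zero primitive of $H_nBO$ lies in $H_*\BS$ if and only if $\alpha(n-1)\ge3$. So
\[
H_*\Omega^2S^3\cap H_*\BS=\F[x_1^8,x_2^4,x_3^2,x_4,\dotsc],
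\]
and $\A_*\to H_*MO$ restricts to the required map $\iota$.

For a bounded below $\Gamma$-module $L$ in $\A_*$-comodules, the Hopf module theorem \cite{Tak} gives
\begin{equation}\label{e-hopf}
L\cong\A_*\square_{A(2)_*}(L\otimes_\Gamma\F).
\end{equation}
The intersection displayed above is a subcomodule for the untwisted coaction on $H_*\BS$. So the $A(2)_*$-coaction on $N$ extends to $\A_*$, and $H_*M\cong\Gamma\otimes N$. Finally $\F$ is an $A(2)_*$-summand of $\Gamma$. The last claim is a count of generators.
\end{proof}

\subsection{Margolis homology}

Let $\MM$ be the set of even $m$ with $\alpha(m-1)\ge3$. For $k\ge2$ and $j\ge0$ put
\[
a_{k,j}=2^{j+2}(2^k+1),\qquad m_j=2^{j+1}-1 .
\]

\begin{Lemma}\label{l-marg}
For $i=0,1,2$, the Margolis homology $H(H_*M;Q_i)$ is even, and
\[
P_i(H_*M)=P_i(\Gamma)\prod_{m\in\MM}\frac1{1-t^{2m}}\prod_{k\ge2,\ j\ge0}\bigl(1+t^{\,a_{k,j}+(2^{i+1}-2)m_j}\bigr).
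\]
\end{Lemma}

\begin{proof}
Let $Q=Q_i$ and $d=2^{i+1}-1$. For even $m$ we have $Qw_m\equiv w_{m+d}$ modulo decomposables. If $w_n$ is a generator of odd degree, then $\alpha(n)\ge4$. Hence $n\ge15$ and $\alpha(n-d-1)\ge3$, so that $n-d\in\MM$. With $\MM_i=\{m\in\MM:\alpha(m+d-1)\le2\}$, we get
\[
H^*\BS=\F[w_m,Qw_m:m\in\MM\setminus\MM_i]\otimes\F[w_m:m\in\MM_i].
\]
The first factor has homology $\F[w_m^2]$.

For $m\in\MM_i$, every monomial of $Qw_m$ contains a generator of odd degree, which is at least $15$. So $Qw_m$ involves only those generators of the second factor which have degree less than $m$. By induction, the subalgebra they generate over the first factor has even homology, and the odd cycle $Qw_m$ bounds there. We may thus change $w_m$ by decomposables into a cycle $\tilde w_m$. Therefore
\begin{equation}\label{e-marg}
H(H^*\BS;Q)=\F[w_m^2:m\in\MM\setminus\MM_i]\otimes\F[\tilde w_m:m\in\MM_i].
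\end{equation}
Its Poincar\'e series is $\prod_{\MM}(1-t^{2m})^{-1}\prod_{\MM_i}(1+t^m)$. Now
\begin{align*}
\MM_0&=\{2^k,\ 3\cdot2^{k-1}:k\ge3\}\ \cup\ \{2^k+2^j:k-2\ge j\ge2\},\\
\MM_1&=\{2^k,\ 2^{k+1}-2:k\ge3\}\ \cup\ \{2^k+2^j-2:k>j\ge3\},\\
\MM_2&=\{2^k-4,\ 2^k-2:k\ge4\}\ \cup\ \{2^k-6:k\ge5\}\cup\{2^k+2^j-6:k>j\ge4\}.
\end{align*}
In each line the first set accounts for $P_i(\Gamma)$, by \eqref{e-gamma}. The remaining elements are respectively the numbers
\[
2^{j+k+2}+2^{j+2},\qquad 2^{j+k+2}+2^{j+3}-2,\qquad 2^{j+k+2}+2^{j+4}-6\qquad(k\ge2,\ j\ge0),
\]
and these are the $a_{k,j}+(2^{i+1}-2)m_j$.
\end{proof}

\subsection{The integral lattice}

Let $L=H^*(\BS;\Z_2)/\text{torsion}\subset\mathbb{Q}_2[p_2,p_3,\dotsc]$, and let $\bar L=L/2$. Call $n\ge2$ \emph{special} if $\alpha(n)\le2$. By \eqref{e-marg}, $\bar L$ is polynomial on the $p_n=w_{2n}^2$ with $n$ not special and the $\tilde w_{4n}$ with $n$ special. So $L$ is polynomial, with one generator in each degree $4n\ge8$.

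Let $C\subset\bar L$ be the sub-Hopf algebra generated by the Pontrjagin classes. It consists of the classes of squares in $H^*\BS$. It is polynomial on the $w_m^2$ with $m\in\MM$, and
\[
\bar L/(C^+)=\Lambda(\tilde w_{4n}:n\text{ special}).
\]
Let $\Pi\subset\bar L^\vee=H(H_*M;Q_0)$ be the dual of this quotient. Equivalently, $\Pi$ consists of the classes killed by cap product with $C^+$.

Let $\varepsilon_n$ generate the primitives of $L^\vee$ in degree $4n$, let $e_n$ be its reduction, and let $c_n=\langle p_n,\varepsilon_n\rangle$. Cap product with $\varepsilon_n$ is a derivation of $L$, and
\begin{equation}\label{e-cap}
\varepsilon_n\cap p_r=c_n\,p_{r-n}\qquad(p_0=1,\ p_1=0).
\end{equation}

\begin{Lemma}\label{l-lattice}
\begin{enumerate}
\item $\Pi=\F[e_2,e_3,e_5,e_9,e_{17},\dotsc]$, and $e_n^2=e_{2n}$ for special $n$.
\item Let $n$ be special and let $x\in L^{4n}$ be a polynomial generator. If $x^2=q+2x'$ with $q\in\Z_2[p_2,p_3,\dotsc]$ and $x'\in L$, then $x'$ is a polynomial generator.
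\item The number $c_n$ is twice a unit if $n$ is special, and a unit otherwise.
\end{enumerate}
\end{Lemma}

\begin{proof}
For special $n$, the non-zero primitive of $H_{4n}\BS$ is a $Q_0$-cycle which pairs non-trivially with $\tilde w_{4n}$. So it represents $e_n$, and its square represents $e_{2n}$. These primitives lie in $\Pi$, and they generate a subalgebra with the same Poincar\'e series. This proves (1).

If $n$ is not special then $p_n$ is a generator, and $c_n$ is a unit. If $n$ is special then $p_n$ is decomposable in $\bar L$, and $c_n$ is even. In the situation of (2) we have $\langle x^2,\varepsilon_n^2\rangle=2\langle x,\varepsilon_n\rangle^2$, while $\langle q,\varepsilon_n^2\rangle\equiv0\bmod4$ by \eqref{e-cap}. So $x'$ pairs non-trivially with $e_n^2=e_{2n}$, which proves (2).

A polynomial $q$ as in (2) always exists, and pairing $x^2=q+2x'$ with $\varepsilon_{2n}$ shows that $c_{2n}$ divides $2$. It remains to treat $n=2$ and odd special $n$. The class $p_2$ takes the value $\pm6$ on the generator of $\pi_8\BS$.

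For odd special $n$, let $s_n=np_n+\dotsb$ be the power sum of the Pontrjagin roots. It is a decomposable primitive of $\bar L$, hence a square \cite[4.21]{MM}, hence zero, since $\bar L^{2n}=0$. So $s_n/2\in L$. On the string bundle $\prod_{r=1}^3(L_r-1)$ over $(\mathbb{C}P^\infty)^3$, with $t_r=c_1L_r$, the coefficient of $t_1^{2n-2}t_2t_3$ in $s_n$ is $\pm2n(2n-1)$. So $s_n/2$ is a non-zero primitive of $\bar L$, and is therefore indecomposable.
\end{proof}

\section{Pontrjagin classes and their squares}\label{s-pont}

\subsection{The classes}

A class in $B^*\BS$ induces a map from $L^\vee$ to $O$. This defines a ring homomorphism
\[
\ch:B^*\BS\to\widehat L=\Hom(L^\vee,O)=O\mathbin{\widehat\otimes}L .
\]
If $y$ has filtration at least $m$, then $\ch y\in2^m\widehat L$. The image of $\ch y$ under $O\to\Z_2$ will be called the \emph{ordinary part} of $y$.

Choose a complex orientation $x$ of $B$, with formal inverse $\bar x$. In terms of the ordinary Chern root $z$, we have $-x\bar x=z^2+\dotsb\in O\psb{z^2}$. Let $\pi_n\in O\psb{p_1,p_2,\dotsc}$ be the $n$th elementary symmetric function in the $-x_r\bar x_r$. It is $p_n$ plus terms of higher order.

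Since $x+\bar x\in B_*\psb{x\bar x}$, the $B$-theory Chern classes of the complexified universal bundle are given under $\ch$ by series in the $\pi_n$ over $B_*$. The leading term of the $2n$th class is $\pm\pi_n$. Inverting this triangular relation, we can alter these Chern classes, by signs and by terms with coefficients of positive degree, to obtain classes $\gamma_m\in B^{2m}BO$ such that
\[
\gamma_m\mapsto w_m^2\in H^*BO,\qquad \ch\gamma_{2n}=\pi_n,\qquad \ch\gamma_{2n+1}=0 .
\]
Let $\mathcal B\subset B^*\BS$ be the $B_*$-subalgebra generated by the $\gamma_m$ with $m\ge8$. Every square in $H^*\BS$ lifts to a polynomial in these $\gamma_m$, and
\begin{equation}\label{e-tail}
\ch\mathcal B\subset B_*[\pi_4,\pi_5,\dotsc].
\end{equation}

\begin{Proposition}\label{p-y}
For $k\ge2$ and $j\ge0$ there is a class $y_{k,j}\in\mathcal B$ of degree $a_{k,j}$ and Adams filtration at least $m_j$, whose ordinary part is $2^{m_j}$ times a polynomial generator of $L$.
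\end{Proposition}

\begin{proof}
Let $n=2^k+1$. In $H^*\BS$ the class $w_{2n}$ is a decomposable polynomial $f(w_8,w_9,\dotsc)$. Put $y_{k,0}=\gamma_{2n}-f(\gamma_8,\gamma_9,\dotsc)$. It vanishes in mod $2$ cohomology, so it has positive filtration. Its ordinary part lies in $2L$ and takes the value $c_n$ on $\varepsilon_n$. By Lemma \ref{l-lattice}(3) it is twice a generator.

Suppose that $y=y_{k,j}$ has been constructed, and let $m=m_j$. The $E_2$-term of the Adams spectral sequence for $B^*\BS$ is the cohomology of the commutative differential algebra
\[
\F[v_0,v_1,v_2]\otimes H^*\BS,\qquad d=v_0Q_0+v_1Q_1+v_2Q_2 .
\]
Let $\sum_{|\lambda|=m}v^\lambda h_\lambda$ be a cocycle representing a lift of $y$ to $B(m)$. Then $y^2$ is represented by $\sum v^{2\lambda}h_\lambda^2$. Lift each $h_\lambda^2$ to a polynomial $\tilde h_\lambda$ in the $\gamma_r$ with $r\ge8$, and put
\[
y_{k,j+1}=y^2-\sum v^{2\lambda}\tilde h_\lambda,\qquad v_0=2 .
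\]
This class has filtration at least $2m+1=m_{j+1}$. If the ordinary part of $y$ is $2^mx$, then that of $y_{k,j+1}$ is $2^{2m}(x^2-q)$, with $q$ a polynomial in the Pontrjagin classes. It lies in $2^{2m+1}L$, and Lemma \ref{l-lattice}(2) applies.
\end{proof}

\subsection{The comparison map}

Let $y_J$ run over the products of a monomial in the $\gamma_m$, $m\in\MM$, and a square-free monomial in the $y_{k,j}$. Let $a_J$ be the degree of $y_J$, and let $m_J$ be the sum of the $m_j$ over its factors $y_{k,j}$. Choose a lift of $y_J$ to $Y_J=\Sigma^{a_J}B(m_J)$. Using the Thom diagonal, the maps $M\to\tmf\to B$ and $D\to B$, and the $B$-module structure of $Y_J$, we obtain
\[
\Phi_J:M\wedge D\to\BS_+\wedge M\wedge D\to Y_J .
\]
For the empty product, $\Phi_\emptyset$ is $\sigma\wedge1:M\wedge D\to\tmf\wedge D\simeq B$. The spectrum $Y=\bigvee Y_J=\prod Y_J$ has finite type. Let $\Phi:M\wedge D\to Y$ have components $\Phi_J$. Lemma \ref{l-marg} says precisely that
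\begin{equation}\label{e-series}
P_i(H_*(M\wedge D))=P_i(H_*Y),\qquad i=0,1,2 .
\end{equation}

\begin{Proposition}\label{p-q0}
The map $\Phi$ is an isomorphism on $Q_0$-homology. For $J\ne\emptyset$, the composite $(\Phi_J)_*\circ(\iota\otimes1):\Gamma\to H_*Y_J$ is zero on $Q_0$-homology.
\end{Proposition}

\begin{proof}
Let $\bar O=O/2=\F[\zeta_1^8,\zeta_2^4]\otimes H_*D$. Let $u:\bar L^\vee\to\F[\zeta_1^8,\zeta_2^4]$ be the ring map induced by $\sigma$, and let $\hat y_J=2^{-m_J}\ch y_J\in\widehat L$. On $Q_0$-homology, $\Phi_J$ is the map
\[
\bar L^\vee\otimes H_*D\to\bar O,\qquad z\otimes d\mapsto\sum\hat y_J(z')\,u(z'')\,d,
\]
where $\sum z'\otimes z''$ is the coproduct of $z$. We first study it on $\Pi\otimes H_*D$.

Let $\mathcal S=O\psb{p_2,p_3,\dotsc}=O\psb{\pi_2,\pi_3,\dotsc}\subset\widehat L$, and let $\mathfrak a\subset\mathcal S$ be the ideal generated by the $p_n$. Modulo $2$, the elements of $\mathfrak a\widehat L$ vanish on $\Pi$. In particular $\Phi_J$ vanishes on $\Pi\otimes H_*D$ if $y_J$ has a factor $\gamma_m$.

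We claim that $\hat y_{k,j}$ vanishes modulo $2$ on the ideal $(e_2,e_3)$ of $\Pi$. By \eqref{e-tail} it is killed by $\partial/\partial\pi_2$ and $\partial/\partial\pi_3$. By \eqref{e-cap} and Lemma \ref{l-lattice}(3), we can solve a triangular system to write
\[
2\frac{\partial}{\partial\pi_r}=\sum_{n\ge2}f_{r,n}\,(\varepsilon_n\cap-),\qquad
f_{r,n}\in\mathcal S,\qquad c_nf_{r,n}\equiv2\frac{\partial p_n}{\partial\pi_r}\bmod2\mathfrak a .
\]
For reasons of degree, $\partial p_n/\partial\pi_r$ lies in $\mathfrak a$ if $n>r$, and is congruent to $1$ if $n=r$. So, modulo $\mathfrak a$ and up to units, the operator for $r=2$ is $\varepsilon_2\cap-$, and the operator for $r=3$ is $\varepsilon_3\cap-$ plus a multiple of $\varepsilon_2\cap-$. Hence $e_2\cap\hat y_{k,j}$ and $e_3\cap\hat y_{k,j}$ vanish on $\Pi$, as claimed.

Thus each square-free monomial in the $\hat y_{k,j}$ defines a functional on the Hopf algebra $\Pi'=\Pi/(e_2,e_3)$. Those of positive degree vanish on $1$. By Lemma \ref{l-iota}, $\iota$ maps $H(\Gamma;Q_0)$ to $\F[e_2,e_3]$, and the second assertion follows.

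The images of the $\hat y_{k,j}$ under $\bar O\to\F$ are polynomial generators of $\bar L$ in distinct special degrees. Their square-free monomials are therefore independent in $\bar L/(C^+)$. By a count of dimensions they form a basis of the dual of $\Pi'$. So the square-free monomials in the $\hat y_{k,j}$ give an isomorphism from $\Pi'\otimes\bar O$ to a sum of shifts of $\bar O$. On $\Pi\otimes H_*D$, the map $\Phi$ is the composite of this isomorphism with $\Psi\otimes H_*D$, where
\[
\Psi:\Pi\to\Pi'\otimes\F[\zeta_1^8,\zeta_2^4],\qquad z\mapsto\sum z'\otimes u(z'').
\]
The ring map $\Psi$ takes $e_2$ to $\zeta_1^8$, $e_3$ to $\zeta_2^4$, and each other generator $e_n$ to $e_n+u(e_n)$. It is therefore an isomorphism, and $\Phi$ is injective on $\Pi\otimes H_*D$.

Finally, the reductions of the $\ch\gamma_m$, $m\in\MM$, generate $\bar O\mathbin{\widehat\otimes}C$ topologically, because their ordinary parts generate $C$. The set of $y_J$ is closed under multiplication by these $\gamma_m$. Hence the kernel of $\Phi$ on $\bar L^\vee\otimes H_*D$ is stable under cap product with $C$. A non-zero element of least degree in the kernel would then lie in $\Pi\otimes H_*D$. So $\Phi$ is injective, and by \eqref{e-series} it is bijective.
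\end{proof}

\begin{Proposition}\label{p-stable}
\begin{enumerate}
\item As an $E(Q_0,Q_1)$-module, $H_*M$ is a sum of free modules and finite flashes.
\item There is a generalized mod $2$ Eilenberg--Mac\,Lane spectrum $K$, and a map $\Phi':M\wedge D\to Y\vee K$ with first component $\Phi$, which is injective in homology and whose cofiber is again such a spectrum.
\end{enumerate}
\end{Proposition}

\begin{proof}
The $E$-module $H_*Y$ is stably a sum of finite-dimensional modules. By Lemma \ref{l-count}, Proposition \ref{p-q0} and \eqref{e-series}, $\Phi$ is an isomorphism on $Q_1$- and $Q_2$-homology. We also obtain (1), since $E$ acts trivially on $H_*D$.

The $P^s_t$-Margolis homology of $H^*B=\A/\!/E$ vanishes for each $P^s_t$ with $s<t$ other than $Q_0,Q_1,Q_2$ \cite[Ch.~19]{Mar}. The same then holds for $Y$. It also holds for $M\wedge D$, whose homology $\A_*\square_{E_*}N$ is filtered by shifts of $H_*B$. So $\Phi$ is an isomorphism on all Margolis homology.

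Take $K=H\F\wedge M\wedge D$, with the unit as the second component of $\Phi'$. The cofiber has no Margolis homology. Its cohomology is therefore free over $\A$ \cite{AM}, which proves (2).
\end{proof}

\section{The section after smashing with $DA(1)$}\label{s-D}

For the descent we need a section whose effect in homology is exactly $\iota$. The next lemma provides the necessary corrections.

\begin{Lemma}\label{l-real}
Let $Y=\Sigma^aB(m)$ with $a$ even. A comodule map $\epsilon:\Gamma\to H_*Y$ which is zero on $Q_0$-homology is induced by a map $\tmf\to Y$.
\end{Lemma}

\begin{proof}
Write $H_*Y=\A_*\square_{E_*}U$, where $U$ is stably invertible with even Margolis homology. Write $\Gamma=\bigoplus\Gamma_r$ as a sum of finite $E$-modules. In a fixed stem and a fixed positive filtration, only finitely many $\Gamma_r$ contribute to $\Ext_{E_*}(\Gamma,U)$. The same holds over the subalgebras of $E$ which occur below.

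Let $G\subset\Gamma$ be a finite $\A_*$-subcomodule. Applying \eqref{e-adams} to $G^\vee\otimes H_*Y$ shows that $\epsilon|_G$ is killed by a power of $v_0=h_0$. Each $\Gamma_r$ is an $E$-summand of such a $G$. So $v_0^k\epsilon=0$ for some $k\ge1$.

We use $H\F$-synthetic spectra \cite{Pst}, \cite[App.~A]{BHS}. The classes $2$ and $v_1$ give elements $\tilde v_0$ and $\tilde v_1$ of filtration $1$ in the homotopy of $\nu B$. Form the $\nu B$-modules
\[
Y_k=\nu Y/\tilde v_0^k,\qquad Y_{k,l}=Y_k/\tilde v_1^l .
\]
Maps from $\nu\,\tmf$ into each of them have an Adams spectral sequence. For $Y_1$ the $E_2$-term is $\Ext_{E(Q_1,Q_2)_*}(\Gamma,U)$, and for $Y_{1,1}$ it is $\Ext_{E(Q_2)_*}(\Gamma,U)$.

Since $v_0^k\epsilon=0$, the class $\epsilon$ is the boundary of a class $\epsilon_1$ for $Y_k$, in stem $1$ and filtration $k-1$. Over $E(Q_1,Q_2)$, each $\Gamma_r$ is a sum of free modules and invertible flashes with even Margolis homology. So $v_1^{-1}\Ext_{E(Q_1,Q_2)_*}(\Gamma_r,U)$ is even. As $Y_k$ is built from $k$ copies of $Y_1$, shifted in filtration, we get $v_1^l\epsilon_1=0$ for some $l\ge1$. Thus $\epsilon_1$ is the boundary of a class $\epsilon_2$ for $Y_{k,l}$, in an even stem and in filtration $k+l-2$.

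The $E_2$-term for $Y_{1,1}$ is even in positive filtration. The object $Y_{k,l}$ is built from copies of $Y_{1,1}$, shifted by even stems and by filtrations at most $k+l-2$. So its $E_2$-term is even above filtration $k+l-2$. Hence $\epsilon_2$ is a permanent cycle, and so is $\epsilon$.
\end{proof}

\begin{Theorem}\label{t-D}
There is a map $s:\tmf\to M\wedge D$ such that $s_*=\iota\otimes1$ and $(\sigma\wedge1)s$ is the inclusion $\tmf\to\tmf\wedge D$.
\end{Theorem}

\begin{proof}
The comodule map $\Phi'_*\circ(\iota\otimes1)$ is induced by a map $f:\tmf\to Y\vee K$. Indeed, for the component $Y_\emptyset=B$ we use the unit $\tmf\to B$. For the other $Y_J$ we use Proposition \ref{p-q0} and Lemma \ref{l-real}. Any comodule map to $H_*K$ is realizable.

The composite of $f$ with the map to the cofiber of $\Phi'$ is zero in homology. It is null by Proposition \ref{p-stable}(2). Let $s$ be a lift of $f$ through $\Phi'$. Since $\Phi'_*$ is injective, $s_*=\iota\otimes1$.
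\end{proof}

\section{A vanishing theorem at height one}\label{s-ko}

\begin{Proposition}\label{p-van}
The groups $\Ext_{A(1)_*}(\Gamma,N)$ vanish in positive filtration in every stem congruent to $6$ modulo $8$.
\end{Proposition}

\begin{proof}
By Lemma \ref{l-iota} we may replace $N$ by $H_*M$. As an $A(1)_*$-comodule, $\Gamma$ is a sum of the $\Sigma^{8i+4j}H_*B_1(j)$, where $B_1(j)$ is the integral Brown--Gitler spectrum \cite{Bai}. Up to Eilenberg--Mac\,Lane summands, $ko\wedge B_1(j)$ is an Adams cover of $ko$ for even $j$, and of $ksp$ for odd $j$ \cite{Mah81}. In particular $KO\wedge\Sigma^{4j}B_1(j)\simeq KO$.

Let $W$ be the smash product of $M$ with the dual of $\Sigma^{4j}B_1(j)$. Let
\[
\mathcal E=\Ext_{A(1)_*}(\F,H_*W)
\]
be the Adams $E_2$-term for $ko_*W$, with $\mathcal E_n$ its part in stem $n$. We must show that $\mathcal E_{8k+6}$ vanishes in positive filtration. Let $w$ be the Bott class, in stem $8$ and filtration $4$.

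\emph{Multiplication by $w$ is injective on these groups.} By \eqref{e-adams}, $h_0^{-1}\mathcal E$ is concentrated in stems divisible by $4$ and is free over $\F[w]$. In the stable category of $A(1)$-modules, the cone on $w$ has no $Q_1$-homology, and the cone on $h_0$ has no $Q_0$-homology. So their tensor product is free. Therefore $h_0$ acts invertibly on the stable $\Ext$ of $H_*W\otimes\mathrm{cone}(w)$, which is consequently $(h_0^{-1}\mathcal E)/w$. This vanishes in stem $8k+15$, and the claim follows from the long exact sequence.

\emph{The structure of $G=w^{-1}\mathcal E$.} Let $G'=v_1^{-1}\Ext_{E(Q_0,Q_1)_*}(\F,H_*W)$. By Proposition \ref{p-stable}(1), $G'$ has no $h_0$-torsion. For $n\not\equiv0\bmod4$, the group $G_n$ is $h_0$-torsion. The exact sequence
\[
G_{n-1}\xrightarrow{h_1}G_n\to G'_n
\]
then gives $G_n=h_1G_{n-1}$. Hence $G_{4k+2}=h_1^2G_{4k}$ and $G_{4k+3}=h_1^3G_{4k}=0$.

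\emph{Comparison with topology.} Suppose that $G_{8k+6}$ contains a non-zero class. After multiplying by a power of $w$, we may write it as $h_1^2x$ with $x\in\mathcal E$. Above a line of slope $1/2$, $\mathcal E$ agrees with $h_0^{-1}\mathcal E$ \cite{Ada}. So the possible differentials on $w^rx$ have length bounded independently of $r$. Their targets lie in stems $3$ modulo $4$, and so are $w$-torsion. Hence $w^rx$ is a permanent cycle for large $r$.

All classes in stems $3$ modulo $4$ are $w$-torsion. By induction on the length of a differential, none of the classes $w^rh_1^2x$ is hit. We obtain a non-zero multiple of $\eta^2$ in $KO_{8k+6}W$, and therefore
\[
KO_{8k+7}(W;\Z/2)\ne0 .
\]
However, $KO\wedge W\simeq KO\wedge M$. The map $M\to\mathit{MSpin}$ is a $K(1)$-equivalence, because $K(\Z,3)$ is $K(1)$-acyclic. By \cite{ABP}, $\mathit{MSpin}$ is $K(1)$-equivalent to a wedge of copies of $KO$. Also $KO\wedge KO/2$ is a wedge of copies of $KO/2$. Since $\pi_7KO/2=0$, we have a contradiction.
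\end{proof}

\section{Multiplication by $\wp'$ and descent}\label{s-wp}

\subsection{The module $T$}

Let $X$ be the Thom spectrum of the loop map $\Omega S^5\to BSU$ which extends a generator of $\pi_4BSU$. It is an associative ring spectrum mapping to $\MSU$, with $H_*X=\F[x]$ and $x=\zeta_1^4$. Its $4$-cell is attached by an odd multiple of $\nu$. Its $8$-cell is attached to the $4$-cell by an odd multiple of $2\nu$, since the $8$-skeleton is obtained from $C\nu\wedge C\nu$ by identifying the two copies of $C\nu$.

As $\nu\eta=0$, there is a class $\tilde\eta\in\pi_5X$ which projects to $\eta$ on the $4$-cell. Let $X'$ be the cofiber of the left $X$-module map $\tilde\eta:\Sigma^5X\to X$. Then $H_*X'$ is free over $\F[x]$ on $1$ and $y=\zeta_2^2$. The notation is meant to suggest the Weierstrass coordinates. Since $\pi_5\MSU=0$, there is a unital map $X'\to\MSU$. Put
\[
R=M\wedge X,\qquad T=M\wedge X' .
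\]

\begin{Proposition}\label{p-v}
\begin{enumerate}
\item The unit of $T\wedge C\eta$ extends over $D$.
\item There is an $R$-module map $v:\Sigma^6T\to T$, zero in homology, whose cofiber $Z$ has the following property. There is a $\Gamma$-module $V$ in $\A_*$-comodules, with $H_*Z\cong H_*M\otimes_\Gamma V$, such that the $A(2)_*$-comodule $V\otimes_\Gamma\F$ has a decreasing filtration with quotients $\Sigma^{8j}(A(2)/\!/A(1))_*$, $j\ge0$.
\item The $R$-module map $\eta v$ is null.
\end{enumerate}
\end{Proposition}

\begin{proof}
In stems below $15$, the Adams $E_2$-term of $T$ is $\Ext_{A(2)_*}(\F,H_*X')$. The class $x^2$ is primitive for $A(2)_*$, and
\[
H_*X'/(x^2)=\F\{1,x,y,xy\}=(A(2)/\!/A')_*,
\]
where $A'=A(1)\otimes E(Q_2)$. Filtering by powers of $x^2$, we see that in this range the $E_2$-term is a subquotient of
\[
\Ext_{A(1)_*}(\F,\F)[v_2,x^2].
\]
It is zero in stems $5$ and $11$, has dimension at most one in stem $7$, and has no class of filtration $0$ in stem $12$. After smashing with $C\eta$, the algebra $A'$ is replaced by $E$, and the $E_2$-term is even in this range. This proves (1).

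The class $v_2$ survives to an element of $\pi_6T$. Since $\pi_{11}T=0$, this element extends to an $R$-module map $v:\Sigma^6T\to T$. In homology, $v$ takes $1$ to $0$. It therefore takes $y$ to a primitive of degree $12$, which is $0$. So $v_*=0$, and $H_*Z$ is free over $H_*R$ on classes $1,y,z,z'$ of degrees $0,6,7,13$.

Let $V$ be the $\Gamma[x]$-submodule generated by these four classes. It contains everything of degree less than $16$, so it is a subcomodule, and $H_*Z=H_*M\otimes_\Gamma V$. Filter $V\otimes_\Gamma\F$ by powers of $x^2$. The quotients are shifts of a comodule $V_0$ which is an extension
\[
0\to\F\{1,x,y,xy\}\to V_0\to\Sigma^7\F\{1,x,y,xy\}\to0 .
\]
The class $z$ is not primitive, because $v$ is detected by $v_2$. So $1$ is the only non-zero primitive of $V_0$. Projection to degree $0$ is a map of $A(1)_*$-comodules $V_0\to\F$. Its adjoint $V_0\to(A(2)/\!/A(1))_*$ is injective on primitives, hence injective. Both sides have dimension $8$, and this proves (2).

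For (3) it suffices to show that $\pi_7T=\pi_{13}T=0$. The $8$-cell of $X'/S^0$ is attached by an odd multiple of $2\nu$, which is non-zero in $\pi_3(M\wedge C\eta)=\Z/4$. So $x^2$ is not a permanent cycle in the spectral sequence for $T$. It must kill the only possible class in stem $7$, and so $\pi_7T=0$.

By (2), in stems below $15$ the $E_2$-term of $Z$ is a subquotient of $\Ext_{A(1)_*}(\F,\F)[x^2]$. So $\pi_{13}Z=0$. The exact sequence $\pi_7T\to\pi_{13}T\to\pi_{13}Z$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t-main}}

By Proposition \ref{p-v}(1) there is a unital $M$-module map $g:M\wedge D\to T\wedge C\eta$. Let $s$ be the map of Theorem \ref{t-D}, and let $\partial$ denote projection to the top cell of $C\eta$. Consider
\[
\xi=\partial gs:\tmf\to\Sigma^2T .
\]
Since $s_*=\iota\otimes1$, the map $\xi$ is zero in homology. Since $(\sigma\wedge1)s$ is the standard inclusion, the image of $\xi$ in $\Sigma^2\tmf\wedge X'$ is null.

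Let $F$ be the fiber of $\sigma$, and write $T_F=F\wedge_MT=F\wedge X'$ and $Z_F=F\wedge_MZ$. Then $\xi$ lifts to a map $\xi_F:\tmf\to\Sigma^2T_F$. This lift is zero in homology, because $H_*T_F$ injects into $H_*T$.

The comodule $H_*F$ is a $\Gamma$-module summand of $H_*M$, corresponding under \eqref{e-hopf} to a summand $\bar N$ of $N$. By Proposition \ref{p-v}(2) and \eqref{e-hopf},
\[
\Ext_{\A_*}(\Gamma,H_*Z_F)=\Ext_{A(2)_*}\bigl(\Gamma,\bar N\otimes(V\otimes_\Gamma\F)\bigr).
\]
The coefficient comodule is the limit of a tower with layers $\Sigma^{8j}A(2)_*\square_{A(1)_*}\bar N$. All these $\Ext$ groups are profinite, so there is no $\lim^1$ term. By Proposition \ref{p-van}, the displayed group therefore vanishes in stem $-2$ in every positive filtration.

It follows that the image of $\xi_F$ in $\Sigma^2Z_F$ has infinite filtration, and is null. Hence
\[
\xi_F=v\xi'\qquad\text{for some }\xi':\tmf\to\Sigma^8T_F .
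\]
Since $\eta v=0$, there is a map $\hat v:\Sigma^8T_F\to T_F\wedge C\eta$ with $\partial\hat v=v$. Let $h$ be the image of $\hat v\xi'$ in $T\wedge C\eta$. Then $\partial(gs-h)=0$, and so $gs-h$ lifts to a map
\[
\varphi:\tmf\to T=M\wedge X' .
\]
The map $h$ is null on the bottom cell and factors through $T_F\wedge C\eta$. So $\varphi$ is unital, and $(\sigma\wedge1)\varphi$ is the standard inclusion in homology.

Compose $\varphi$ with $X'\to\MSU$, and extend linearly to a map
\[
\tilde\varphi:\tmf\wedge\MSU\to M\wedge\MSU .
\]
Then $(\sigma\wedge1)\tilde\varphi$ is an $\MSU$-linear map which is the identity in homology. It is therefore an equivalence, and this gives the section. Finally, the unital map $\tmf\to M\wedge\MSU$ and the multiplication of $M\wedge\MSU$ exhibit that ring spectrum as a retract of $\tmf\wedge M\wedge\MSU$. \qed

\section{Application to the Jacobi orientation}\label{s-jac}

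\begin{proof}[Proof of Theorem \ref{t-jac}]
By Theorem \ref{t-main}, for the first assertion it suffices to split $\tmf\wedge\MSU\to\tjF$.

We use the description of $\mathrm{jac}$ in \cite[(3.8), (4.1)]{BY}. Its composite with
\[
\tmf\wedge P_\infty\to\tmf\wedge D(\mathbb{C}P^0_{-\infty}),
\]
where $D(-)$ now denotes the dual, is the sharp construction of \cite{AFG}. That map is given by the Euler class of $V\otimes L$, where $V$ is the universal stable tangent bundle and $L$ is the tautological line bundle. In ordinary cohomology the normalized Euler class is $\sum c_n(V)t^{-n}$, with $t=c_1L$. So, after applying $H\F\wedge_{\tmf}(-)$, our map becomes the map
\[
H_{2n}\MSU\to H_{2n}P_\infty
\]
given by the $n$th Chern class of $V$.

Let $P'\to\MSU$ be the map of Thom spectra induced by the $SU$-bundle $(H-1)\otimes(L-1)$ over $S^2\wedge\mathbb{C}P^\infty$, where $H$ is the Hopf bundle. The spectrum $P'$ has cells in dimensions $0,4,6,8,\dotsc$. Products vanish in a suspension, so the Chern character shows that the $n$th Chern class of this bundle, and of its negative, generates $H^{2n}(S^2\wedge\mathbb{C}P^\infty;\Z)$ for $n\ge2$. Hence the composite
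\[
\tmf\wedge P'\to\tmf\wedge\MSU\to\tjF
\]
is an isomorphism after applying $H\F\wedge_{\tmf}(-)$, and so is an equivalence. This proves the first assertion.

For finite $X$ the groups in the second assertion are finitely generated in each degree. The map between them is onto after tensoring with $\Z_2$, hence after localizing at $2$. The general case follows by passing to colimits.
\end{proof}

\begin{Remark}\label{r-sharp}
Both the passage from $\MSU$ to $\MS\wedge\MSU$ and the restriction to the prime $2$ are necessary. At every prime, the Milnor primitive $Q_3$ acts non-trivially on the bottom class of $H^*\tmf$, hence on that of $H^*\tjF$. It annihilates the Thom class of $\MSU$, so $\mathrm{jac}$ has no section at any prime. At an odd prime it also annihilates the Thom class of $\MS\wedge\MSU$, which is pulled back from $MSO$. So $\mathcal{J}$ has no section there.
\end{Remark}

\end{document}
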